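\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\cO{\mathcal{O}}
\def\Mbar{\overline{\mathcal{M}}}
\def\GW{\mathrm{GW}}
\def\pt{[\mathrm{pt}]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Open and closed GW invariants by cobordism]{A cobordism proof of the
formula equating open and closed Gromov-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chan's formula, which identifies open Gromov-Witten
invariants of a torus fiber $L$ in $X=\bP(K_Y\oplus\cO_Y)$ with 1-pointed closed
invariants of $X$. The two sides come from the two ends of a single moduli space
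of unmarked disks. The boundaries of these disks are contractible in $L$, so the
moduli space maps to $L$, and the formula follows from the cobordism invariance
of degree. The same argument gives the constant term of the square of the mirror
superpotential of any semi-Fano toric manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be a Lagrangian fiber of the moment map of a compact toric K\"ahler
manifold $(X,\omega)$ of complex dimension $n$. For $\beta\in\pi_2(X,L)$, write
$\Mbar_k(L,\beta)$ for the moduli space of stable disks in the class $\beta$ with
$k$ boundary marked points. When the Maslov index $\mu(\beta)$ is two, Fukaya, Oh,
Ohta and Ono \cite[Section 11]{FOOO10} define the open Gromov-Witten invariant
$$c_\beta=ev_*[\Mbar_1(L,\beta)]^{\mathrm{vir}}\in H_n(L,\bQ)\cong\bQ.$$
Its closed counterpart is attached to a class $A\in H_2(X,\bZ)$ with $c_1(A)=2$.
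Using the space $\Mbar_{0,1}(X,A)$ of 1-pointed stable spheres \cite{FO99}, one
sets
$$\GW^{X,A}_{0,1}(\pt)=ev_*[\Mbar_{0,1}(X,A)]^{\mathrm{vir}}
\in H_{2n}(X,\bQ)\cong\bQ.$$

Now take $X=\bP(K_Y\oplus\cO_Y)$, where $Y$ is a projective toric manifold. Denote
by $h$ the class of a fiber of $X\to Y$. Let $\beta_0\in\pi_2(X,L)$ be the class
whose intersection number is $1$ with the zero section of $K_Y$ and $0$ with every
other toric prime divisor. Our purpose is to give a simple proof of the following
formula, due to Chan \cite[Theorem 1.1]{Chan} when $Y$ is Fano.

\begin{thm}\label{main_thm}
Suppose that $Y$ is Fano, or more generally that $K_Y^{-1}$ is nef. Then every
$\alpha\in H_2(X,\bZ)$ with $c_1(\alpha)=0$ satisfies
$$c_{\beta_0+\alpha}=\GW^{X,h+\alpha}_{0,1}(\pt).$$
\end{thm}

The proof in \cite{Chan} classifies the stable disks and stable spheres through a
given point, matches them by capping off each disk, and then compares the
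Kuranishi neighborhoods on the two sides. The extensions by Lau-Leung-Wu
\cite{LLW}, Chan-Cho-Lau-Tseng \cite{CCLT} and Chan-Lau-Leung-Tseng \cite{CLLT}
rest on the same kind of comparison. This step is delicate. A Kuranishi
neighborhood also contains maps in which a sphere bubble has been glued into the
disk, and the boundary of such a map need not lie in a fiber of $X\to Y$.

We avoid both the classification and the comparison. Regard $h+\alpha$ as a class
of \emph{disks}. The space $\Mbar_0(L,h+\alpha)$ has virtual dimension $n+1$ and
two boundary faces. On one of them the disk breaks into two disks, of classes
$\beta_0+\alpha$ and $h-\beta_0$. On the other its boundary shrinks to a point,
leaving a sphere that meets $L$. As there is no marked point, this cobordism has
no evaluation map. The key observation is that it nevertheless maps to
$L=\bR^n/\bZ^n$: lift the boundary of the disk to a closed loop in $\bR^n$, and
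take the minimum of each coordinate. The degrees of this map on the two faces are
the two sides of the formula.

We quote three things: the formal properties of virtual cycles, the standard
description of the boundary of a moduli space of disks, and the results of Cho and
Oh \cite{CO} on the basic disk classes. The first two hold for every closed spin
Lagrangian. The face on which the boundary shrinks was discovered by
Fukaya-Oh-Ohta-Ono \cite{FOOO09} and Liu \cite{Liu}. Fukaya \cite{F11} used it to
relate disk and sphere counts in Calabi-Yau 3-folds, and the idea of viewing a
moduli space of disks as a family of loops in $L$ is also his \cite{F06}. The
identity that our cobordism produces is an analogue of the quadratic case of
Tonkonog's quantum periods theorem \cite[Theorem 1.1]{T}, which he proves by the
neck-stretching method of Cieliebak and Mohnke \cite{CM}. That theorem is about
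monotone tori, so it does not cover Theorem \ref{main_thm}, and we do not use it.

Section \ref{sec2} states the general facts that we quote. Section \ref{sec3}
determines how a disk of class $h+\alpha$ can break. The formula is proved in
Section \ref{sec4}, and Section \ref{sec5} applies the argument to mirror
superpotentials.

\section{Kuranishi structures on moduli spaces of disks}\label{sec2}

Our reference is \cite[Appendix A1]{FOOO09}. All Kuranishi spaces below are
compact and oriented, with tangent bundle. A strongly continuous map $f:\cM\to N$
is a system of continuous maps from the Kuranishi neighborhoods of $\cM$ to $N$,
invariant under the finite groups and compatible with coordinate changes. A
homotopy is such a map on $[0,1]\times\cM$. Suppose that $\partial\cM=\emptyset$,
and that $N$ is a closed connected oriented manifold whose dimension is the
virtual dimension of $\cM$. We then define $\deg(\cM,f)\in\bQ$ by
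$f_*[\cM]^{\mathrm{vir}}=\deg(\cM,f)\,[N]$. This degree obeys the usual rules.

\begin{lem}[Appendix A1 in \cite{FOOO09}]\label{degree}
The following hold, with signs that depend only on the dimensions involved.
\begin{enumerate}
\item Homotopic maps have the same degree. If $\cW$ is a Kuranishi space with
boundary of virtual dimension $\dim N+1$, and $f:\cW\to N$ is strongly continuous,
then $\deg(\partial\cW,f)=0$.
\item $\deg(\cM\times\cM',f\times f')=\pm\deg(\cM,f)\deg(\cM',f')$.
\item Let $f:\cM\to N$ be strongly smooth and weakly submersive, and let $N'\to N$
be a smooth map from a closed connected oriented manifold. Then the projection
$\cM\times_NN'\to N'$ has degree $\pm\deg(\cM,f)$.
\end{enumerate}
\end{lem}

Part (1) says that taking the virtual chain commutes with taking the boundary.
Part (2) comes from using a product multisection, and part (3) is
\cite[Lemma A1.43]{FOOO09}.

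For the rest of this section, $L$ may be any closed connected oriented spin
Lagrangian in a closed symplectic $2n$-manifold $X$ with a compatible almost
complex structure. To lighten the notation we assume that
$H_2(X,\bZ)\to H_2(X,L;\bZ)$ is injective, as it is for a toric fiber. By
stability, every element of $\Mbar_1(L,\beta)$ is a nonconstant map.

\begin{defn}
A splitting of a class $\beta$ is an unordered pair $\{\beta',\beta''\}$ such that
$\beta'+\beta''=\beta$ and both $\Mbar_1(L,\beta')$ and $\Mbar_1(L,\beta'')$ are
nonempty.
\end{defn}

The Kuranishi space $\Mbar_k(L,\beta)$ has virtual dimension $n+\mu(\beta)+k-3$.
The boundary of $\Mbar_1(L,\beta)$ consists of the maps with a boundary node, so
it is empty if $\beta$ has no splitting. If moreover $\mu(\beta)=2$, then
$c_\beta=\deg(\Mbar_1(L,\beta),ev)$. This number does not depend on the choices
made in constructing the Kuranishi structure, because any two choices are joined
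by a structure on $[0,1]\times\Mbar_1(L,\beta)$ \cite[Section 11]{F10}. Likewise
$\GW^{X,A}_{0,1}(\pt)=\deg(\Mbar_{0,1}(X,A),ev)$ is independent of choices
\cite{FO99}.

When there is no marked point, the boundary circle of a disk can also shrink to a
point of $L$. These limits are included in $\Mbar_0$.

\begin{thm}[Section 7.4.1 and Chapter 8 in \cite{FOOO09}; Section 3 in
\cite{F10}]\label{boundary}
Let $0\neq A\in H_2(X,\bZ)$. The Kuranishi structures can be chosen so that the
evaluation maps below are weakly submersive and, as oriented Kuranishi spaces,
\begin{align*}
\partial\Mbar_0(L,A)={}&\epsilon_1\bigsqcup_{\{\beta',\beta''\}}
\Mbar_1(L,\beta')\times_L\Mbar_1(L,\beta'')\\
&\sqcup\ \epsilon_2\,\big(\Mbar_{0,1}(X,A)\times_XL\big).
\end{align*}
The union runs over the splittings of $A$, and a term with $\beta'=\beta''$ is
divided by the exchange of its factors. The signs $\epsilon_1,\epsilon_2$ depend
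only on $n$.
\end{thm}

The decomposition is displayed in this form in \cite[Section 4]{F11}. A recent
treatment with explicit signs is \cite[Theorem 3.5]{HH25}, restated for disks in
\cite[Section 2.2]{HH26}. (For a relative spin structure with background class
$w$, the sign $\epsilon_2$ contains a factor $(-1)^{w(A)}$. Here $w=0$.) We will
not need the values of the signs.

Finally, recall what the points of a Kuranishi neighborhood of $\Mbar_k(L,\beta)$
are \cite[Section 2]{F10}. They are maps $u:(\Sigma,\partial\Sigma)\to(X,L)$ in
the class $\beta$, not necessarily holomorphic, and the finite groups and
coordinate changes replace a map by an isomorphic one. Going once around
$\partial\Sigma$, and changing branch at each boundary node, gives a loop
$\partial u$ in $L$ of class $\partial\beta$. It is defined up to weakly monotone
reparametrization, and it is constant if the boundary has shrunk to a point.
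Nearby maps are uniformly close away from the nodes, and their necks have images
of small diameter. Hence the following holds.
\begin{itemize}
\item[($*$)] If $u_j\to u$ in a Kuranishi neighborhood, then
$\partial u_j\to\partial u$ uniformly for suitable parametrizations. When $k=1$,
all the loops can be based at the marked point.
\end{itemize}

\section{Disk classes in $\bP(K_Y\oplus\cO_Y)$}\label{sec3}

Let $L$ be a torus fiber in a compact toric K\"ahler manifold $X$, with the spin
structure given by the torus action. Denote the toric prime divisors by $D_i$ and
the corresponding primitive generators of the fan by $v_i$.

\begin{thm}[Cho-Oh \cite{CO}; see also Theorem 11.1 in
\cite{FOOO10}]\label{ChoOh}
The group $\pi_2(X,L)\cong H_2(X,L;\bZ)$ has a basis $\{\beta_i\}$ with
$D_j\cdot\beta_i=\delta_{ij}$, and $H_2(X,\bZ)$ is identified with the kernel of
$\partial:\pi_2(X,L)\to\pi_1(L)$. For each $i$ we have $\partial\beta_i=v_i$,
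$\mu(\beta_i)=2$ and $c_{\beta_i}=1$.
\end{thm}

Now let $X=\bP(K_Y\oplus\cO_Y)$ with $K_Y^{-1}$ nef. If
$w_1,\ldots,w_m\in\bZ^{n-1}$ generate the rays of the fan of $Y$, then those of
$X$ are generated by
$$v_0=(0,1),\qquad v_i=(w_i,1)\quad(1\leq i\leq m),\qquad v_\infty=(0,-1).$$
Here $D_0$ is the zero section and $D_\infty$ is the section at infinity, so
$h=\beta_0+\beta_\infty$. Put $Z=D_0+D_1+\cdots+D_m$. The last coordinate on the
open orbit has divisor $Z-D_\infty$, and therefore
\begin{equation}\label{linear}
-K_X=Z+D_\infty\sim2Z\sim2D_\infty.
\end{equation}
The divisor $D_\infty$ is nef, since its normal bundle $K_Y^{-1}$ is nef. Hence
$Z$ is nef too. For $\beta\in\pi_2(X,L)$ we set
$$d(\beta)=(Z\cdot\beta,\ D_\infty\cdot\beta)\in\bZ^2.$$

\begin{lem}\label{positive}
If $\Mbar_1(L,\beta)\neq\emptyset$, then $d(\beta)$ is a nonzero element of
$\bZ_{\geq0}^2$. If in addition $d(\beta)=(0,k)$, then $\beta=k\beta_\infty$.
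\end{lem}

\begin{proof}
Let $u\in\Mbar_1(L,\beta)$. Each component of $u$ has nonnegative intersection
number with $Z$ and with $D_\infty$. For disks this is positivity of
intersections, and for spheres it is nefness. So $d(\beta)\in\bZ_{\geq0}^2$.

Suppose that $d(\beta)=(0,k)$. Then each component has intersection number zero
with $Z$, so it either lies in $Z$ or misses $Z$. The domain is connected and
$L\cap Z=\emptyset$, so all of $u$ misses $Z$. Thus $D_i\cdot\beta=0$ for
$0\leq i\leq m$, that is, $\beta=k\beta_\infty$. Since $u$ has positive area,
$k\neq0$.
\end{proof}

\begin{lem}\label{split}
Let $\alpha\in H_2(X,\bZ)$ with $c_1(\alpha)=0$. Then $\beta_0+\alpha$ and
$\beta_\infty$ have no splitting, and the only possible splitting of $h+\alpha$ is
$\{\beta_0+\alpha,\beta_\infty\}$.
\end{lem}

\begin{proof}
By (\ref{linear}) we have $d(\alpha)=0$. So $d$ takes the values $(1,0)$, $(0,1)$
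and $(1,1)$ on the three classes. The first two are not sums of two nonzero
elements of $\bZ_{\geq0}^2$, and the third is such a sum only as $(1,0)+(0,1)$.
Now apply Lemma \ref{positive}, which also shows that the class with $d=(0,1)$ in
a splitting must be $\beta_\infty$.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}\label{sec4}

Fix $\alpha$ with $c_1(\alpha)=0$, and let $\cW=\Mbar_0(L,h+\alpha)$. Since
$\mu(h+\alpha)=4$, its virtual dimension is $n+1$. Theorem \ref{boundary} and
Lemma \ref{split} give
\begin{equation}\label{faces}
\partial\cW=\epsilon_1\cM^{\mathrm{op}}\sqcup\epsilon_2\cM^{\mathrm{cl}},
\end{equation}
where
\begin{align*}
\cM^{\mathrm{op}}&=\Mbar_1(L,\beta_0+\alpha)\times_L\Mbar_1(L,\beta_\infty),\\
\cM^{\mathrm{cl}}&=\Mbar_{0,1}(X,h+\alpha)\times_XL.
\end{align*}
These spaces are allowed to be empty. Neither has a boundary; for
$\cM^{\mathrm{op}}$ this is again Lemma \ref{split}. Each has a projection to $L$,
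which we denote by $ev$.

\begin{prop}\label{extend}
There is a strongly continuous map $b:\cW\to L$ which equals $ev$ on
$\cM^{\mathrm{cl}}$ and is homotopic to $ev$ on $\cM^{\mathrm{op}}$.
\end{prop}

\begin{proof}
Identify $L$ with $\bR^n/\bZ^n$. A contractible loop $\gamma:\bR/\bZ\to L$ lifts
to a loop $(\gamma_1,\ldots,\gamma_n):\bR/\bZ\to\bR^n$. For $0\leq t\leq1$ put
$$b_t(\gamma)=\big((1-t)\,\gamma_j(0)+t\min\gamma_j\big)_{j=1,\ldots,n}
\in\bR^n/\bZ^n.$$
Changing the lift adds a vector of $\bZ^n$, so $b_t(\gamma)$ is well defined. It
is continuous in $(t,\gamma)$, because uniformly close loops have uniformly close
lifts. It is unchanged by reparametrizations that fix the base point. Moreover
$b_1(\gamma)$ depends only on the image of the lift, so it is unchanged by all
reparametrizations.

Let $u$ be a point of a Kuranishi neighborhood of $\cW$. The loop $\partial u$ is
contractible, since $\partial(h+\alpha)=0$. Define
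$$b(u)=b_1(\partial u).$$
This depends only on the isomorphism class of $u$, and it is continuous by ($*$).
So $b$ is strongly continuous.

On $\cM^{\mathrm{cl}}$ the loop $\partial u$ is constant with value $ev(u)$, so
$b=ev$. A point of a Kuranishi neighborhood of $\cM^{\mathrm{op}}$ is a pair
$(u',u'')$ of maps that send their marked points to the same point
$p=ev(u',u'')$. Its boundary loop is the concatenation
$\partial u'*\partial u''$ of two loops based at $p$. By ($*$), the formula
$b_t(\partial u'*\partial u'')$ defines a homotopy, which is $ev$ at $t=0$ and $b$
at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
By (\ref{faces}), Proposition \ref{extend} and Lemma \ref{degree}(1),
$$\epsilon_1\deg(\cM^{\mathrm{op}},ev)+\epsilon_2\deg(\cM^{\mathrm{cl}},ev)
=\deg(\partial\cW,b)=0.$$
Apply Lemma \ref{degree}(3) to the diagonal $L\to L\times L$ and to the inclusion
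$L\to X$. With Lemma \ref{degree}(2), this gives
$$\deg(\cM^{\mathrm{op}},ev)=\pm c_{\beta_0+\alpha}\,c_{\beta_\infty},\qquad
\deg(\cM^{\mathrm{cl}},ev)=\pm\GW^{X,h+\alpha}_{0,1}(\pt).$$
Hence
\begin{equation}\label{signed}
c_{\beta_0+\alpha}\,c_{\beta_\infty}=\epsilon\,\GW^{X,h+\alpha}_{0,1}(\pt)
\end{equation}
for a sign $\epsilon$ that depends only on $n$.

To find $\epsilon$, take $\alpha=0$. The left side is $1$ by Theorem \ref{ChoOh}.
A stable sphere of class $h$ projects to a point of $Y$, so it is a fiber. Fibers
have trivial normal bundle and are therefore regular, and
$ev:\Mbar_{0,1}(X,h)\to X$ is a biholomorphism. Thus $\GW^{X,h}_{0,1}(\pt)=1$ and
$\epsilon=1$. Since $c_{\beta_\infty}=1$, equation (\ref{signed}) is now the
required formula.
\end{proof}

\noindent\textbf{Example: The projective line.} Although it is not needed for the
proof, the cobordism is easy to see when $Y$ is a point and $L$ is the unit circle
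in $X=\bP^1$. Up to reparametrization, the disks of class $h$ are
$$u(z)=e^{i\theta}\,\frac{z-r}{1-rz}\cdot\frac{1+rz}{z+r},\qquad
0<r<1,\quad\theta\in\bR/2\pi\bZ.$$
Such a disk is the sphere slit along the arc $|\arg u-\theta|\leq4\arctan r$ of
$L$, and $b(u)$ is the initial point of the slit. As $r\to0$ the slit closes up,
leaving a sphere with a point on $L$. As $r\to1$ it cuts the sphere into two
hemispheres joined at one point.\hfill$\square$

\section{Applications to mirror symmetry}\label{sec5}

In this section $X$ is any compact toric K\"ahler manifold which is semi-Fano,
meaning that $K_X^{-1}$ is nef. Its mirror superpotential \cite{CO,FOOO10} is the
formal series
$$W=\sum_{\mu(\beta)=2}c_\beta\,q^\beta z^{\partial\beta}.$$
Here $z=(z_1,\ldots,z_n)$ are coordinates on the mirror torus, and the symbols
$q^\beta$, which stand for $\exp(-\frac{1}{2\pi}\int_\beta\omega)$, satisfy
$q^{\beta'}q^{\beta''}=q^{\beta'+\beta''}$. The bundle structure of
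$\bP(K_Y\oplus\cO_Y)$ served only to single out one splitting and to fix the sign.
Without it we obtain the following identity, which is the quadratic case of
Tonkonog's formula \cite{T} when $L$ is monotone.

\begin{thm}\label{square}
For a semi-Fano toric manifold $X$, the constant term of $W^2$ in the variables
$z$ is
$$2\sum_{c_1(A)=2}\GW^{X,A}_{0,1}(\pt)\,q^A.$$
\end{thm}

\begin{proof}
Let $u\in\Mbar_1(L,\beta)$. By connectedness, some nonconstant component of $u$
meets $L$. Any such component has class $\sum k_i\beta_i$ with the $k_i\geq0$ not
all zero. The remaining components are constant or are spheres, so their Maslov
indices are nonnegative. Hence $\mu(\beta)\geq2$. If equality holds, then
$\beta\in\beta_i+H_2(X,\bZ)$ for some $i$, and so $\partial\beta=v_i\neq0$.

It follows that classes of Maslov index two have no splitting. It also follows
that if $A\in H_2(X,\bZ)$ and $c_1(A)=2$, then each splitting of $A$ consists of
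two classes of index two. These are distinct, since their boundaries are opposite
and nonzero. There are finitely many splittings by Gromov compactness.

The proof of Proposition \ref{extend} used only that the class has zero boundary,
so it applies to $\Mbar_0(L,A)$ and to each of its faces. Computing degrees as in
Section \ref{sec4}, we get
$$\sum_{\{\beta',\beta''\}}c_{\beta'}c_{\beta''}=\epsilon\,\GW^{X,A}_{0,1}(\pt),$$
where the sum is over the splittings of $A$. The sign is the one in
(\ref{signed}), so $\epsilon=1$. The coefficient of $q^Az^0$ in $W^2$ is twice the
left side.
\end{proof}

\noindent\textbf{Example: The Hirzebruch surface $\mathbb{F}_2$.} Take $Y=\bP^1$
and let $\alpha$ be the class of the zero section. Following \cite{Chan}, we
compute the closed invariants by deforming $X=\mathbb{F}_2$ to
$\bP^1\times\bP^1$, where $h$ and $h+\alpha$ become the two rulings. The class
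$h+k\alpha$ then has bidegree $(1-k,k)$, so its invariant is $1$ for $k=0,1$ and
$0$ otherwise. Theorem \ref{main_thm} gives
$$\sum_kc_{\beta_0+k\alpha}\,q^{k\alpha}=1+q^\alpha,$$
which is the correction factor found by Auroux \cite{A09} in the superpotential of
$\mathbb{F}_2$.\hfill$\square$

\end{document}
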